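\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ee}{\mathrm e}
\newcommand{\diver}{\operatorname{div}}

\title{A short proof of the classification of Lagrangian self-similar submanifolds with Legendrian capillary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gao, Luo, Ma and Yin proved that a compact connected Lagrangian solution of
$H+\varepsilon X^\perp=0$ in the unit ball of $\C^n$ with Legendrian capillary
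boundary is an equatorial disk or an Anciaux product, and so has at most two
boundary components. We give a short proof. If $u$ is a primitive of the
Liouville form and $h$ solves a certain ordinary differential equation, then
$|X|^2/2-h(u)$ satisfies a scalar linear elliptic equation with zero Cauchy
data. It therefore vanishes, and the gradient flow of $u$ exhibits the product.
The capillary condition is needed only on an open piece of the boundary.
\end{abstract}

\section{Introduction}

This paper concerns compact Lagrangian submanifolds of the unit ball
$\overline{\B}^{2n}\subset\C^n$ that meet the unit sphere at a constant angle
along a Legendrian boundary. The immersions $X:M^n\to\C^n$ under consideration
are self-similar, that is,
\begin{equation}\label{eq:self-similar}
        H+\varepsilon X^\perp=0,
\end{equation}
where $H=\Delta X$ is the mean curvature vector and $\varepsilon$ is a
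constant. Minimal submanifolds have $\varepsilon=0$. Shrinkers
($\varepsilon=1$) and expanders ($\varepsilon=-1$) model the formation and the
resolution of singularities in mean curvature flow; see \cite{Huisken}, and
\cite{Anciaux,JLT,LotayNeves} for the Lagrangian case.

The boundary condition is due to Li--Wang--Weng \cite{LWW}. Suppose that
$X(\partial M)\subset\Sph^{2n-1}$, and write $\nu$ for the outward unit
conormal. Legendrian boundaries are characterized by the relation
\begin{equation}\label{eq:capillary}
        \nu=\sin\theta\,X+\cos\theta\,JX,
\end{equation}
in which the function $\theta$ is the contact angle. One speaks of a
\emph{Legendrian capillary} boundary when $\theta$ is locally constant, and of
a \emph{free} boundary when $\theta=\pi/2$.

For minimal Lagrangian surfaces, the capillary disks were determined in
\cite{LWW}, and the capillary annuli and the free-boundary surfaces by
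Luo--Sun \cite{LuoSun}. Gao--Ma--Yao \cite{GMY} treated
\eqref{eq:self-similar} in all dimensions. They showed that a free boundary, or
a connected capillary boundary, forces $X$ to be an equatorial Lagrangian disk,
meaning the intersection of $\overline{\B}^{2n}$ with a Lagrangian linear
subspace. They also gave examples with two boundary components. These belong to
the family of products $\gamma(s)\psi(p)$ of a plane curve $\gamma$ and a
minimal Legendrian immersion $\psi$ into $\Sph^{2n-1}$, studied by Anciaux
\cite{Anciaux}. The family includes the Lagrangian catenoids
\cite{CastroUrbano,HarveyLawson}. Gao--Luo--Ma--Yin \cite{GLMY} then proved that
disks and Anciaux products are the only solutions. Our purpose is to give a
much shorter proof of their theorem.

We make the following assumptions throughout.
\begin{enumerate}[label=\rm(H\arabic*)]
\item $M^n$, $n\ge2$, is compact and connected with nonempty boundary, and
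$X:M\to\overline{\B}^{2n}$ is a smooth Lagrangian immersion with
$X(\partial M)\subset\Sph^{2n-1}$ that satisfies \eqref{eq:self-similar} for
some real $\varepsilon<n$.
\item On some nonempty open subset $\Gamma$ of $\partial M$, relation
\eqref{eq:capillary} holds with $\theta$ equal to a constant $\vartheta$.
\end{enumerate}
In \cite{GLMY} one has $\varepsilon\in\{-1,0,1\}$ and the whole boundary is
Legendrian capillary, so (H1) and (H2) hold. Under those hypotheses the next two
statements are Theorems~1.1 and~1.2 of \cite{GLMY}. Contact angles are taken in
$(0,\pi)$, as Lemma~\ref{lem:boundary} permits.

\begin{theorem}\label{thm:components}
If {\rm(H1)} and {\rm(H2)} hold, then $\partial M$ has one or two connected
components.
\end{theorem}

\begin{theorem}\label{thm:classification}
If {\rm(H1)} and {\rm(H2)} hold, then $X$ is of exactly one of the following
two types.
\begin{enumerate}[label=\rm(\roman*)]
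\item $X$ maps $M$ diffeomorphically onto an equatorial Lagrangian $n$-disk. In
particular, $M$ is a closed $n$-ball and $\partial M$ is connected.

\item There is a diffeomorphism $\Phi:[0,L]\times N\to M$, with $L>0$ and
$N^{n-1}$ closed and connected, such that
\begin{equation}\label{eq:product}
        X\circ\Phi(s,p)=\gamma(s)\psi(p).
\end{equation}
Here $\psi:N\to\Sph^{2n-1}$ is a minimal Legendrian immersion and
$\gamma=r\ee^{i\phi}:[0,L]\to\C\setminus\{0\}$ has unit speed. The angle
$\Theta$ given by $\gamma'=\ee^{i(\phi+\Theta)}$ satisfies
\begin{equation}\label{eq:system}
        r'=\cos\Theta,\qquad
        \Theta'=\Bigl(\varepsilon r-\frac nr\Bigr)\sin\Theta,\qquad
        r^n\ee^{-\varepsilon r^2/2}\sin\Theta=E
\end{equation}
for a constant $E\ne0$. One has $r(0)=r(L)=1$ and $0<r<1$ on $(0,L)$, and $r$
takes its minimum value $r_*$ at exactly one point. The two components of
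$\partial M$ are Legendrian capillary, with contact angles satisfying
$\theta_0+\theta_1=\pi$.
\end{enumerate}
\end{theorem}

The proof in \cite{GLMY} compares immersions. It shows that a boundary
component is minimal Legendrian, builds a model product on it, and matches $X$
with the model on a collar by Cauchy uniqueness for the quasilinear graph
system. Morrey's analyticity theorem then spreads the identity
$d\rho\wedge\lambda=0$ over $M$, where $\rho=|X|^2/2$ and $\lambda$ is the
Liouville form. From this identity an intrinsic splitting is derived and
globalized. The disk case is taken from \cite{GMY}.

We compare two real functions instead. On the universal cover, write
$\lambda=du$. Then
\begin{equation}\label{eq:three}
        \Delta\rho=n-\varepsilon|\nabla u|^2,\qquad
        \Delta u=\varepsilon\langle\nabla\rho,\nabla u\rangle,\qquad
        |\nabla\rho|^2+|\nabla u|^2=2\rho .
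\end{equation}
On an Anciaux product, $\rho$ is a function $h$ of $u$. Our main observation is
that, on an arbitrary solution, \eqref{eq:three} gives a \emph{scalar linear}
equation for $w=\rho-h(u)$. The capillary condition allows us to choose $h$ so
that $w$ and $\nabla w$ vanish on a piece of the boundary. Hence $w\equiv0$ on
the whole manifold. Consequently $\nabla u$ is a complex multiple of $X$, and
integrating it gives \eqref{eq:product}. No collar, analyticity or splitting
argument is needed, and the second fundamental form enters only through $H$.
The analytic tools are the Hopf lemma and Aronszajn's unique continuation
theorem for one function, both of which are also used in \cite{GLMY}.

The identities \eqref{eq:three} are known: the second is the weighted
coclosedness of $\lambda$ from \cite{GMY}, and the other two appear in
\cite{GLMY}. Functions of the pair $(\rho,u)$ were used earlier, for a different
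purpose, in the monotonicity formulas of Schoen--Wolfson \cite{SchoenWolfson}
and Rivi\`ere \cite{Riviere}. Our equation for $h$ is Anciaux's profile equation
with $u$ as the parameter. In the free case we follow the plan of \cite{GMY},
namely unique continuation and then the radial flow, but we work with $u$ in
place of $\lambda$. No result of \cite{GLMY} or \cite{GMY} is assumed.

\vspace{0.2cm}

Section~\ref{sec:prelim} contains the basic identities and the uniqueness
lemma. In Section~\ref{sec:comparison} we construct $h$ and prove that
$\rho=h(u)$. Theorems~\ref{thm:components} and~\ref{thm:classification} are
deduced in Section~\ref{sec:global}. Section~\ref{sec:consequences} records
what follows for surfaces and for the contact angle.

\section{Preliminaries and boundary geometry}\label{sec:prelim}

We identify tangent vectors of $M$ with their images under $dX$, and $J$ with
multiplication by $i$. The operators $\nabla$, $\diver$ and $\Delta$ are those
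of the induced metric, and $D$ is the Euclidean derivative.

\subsection{Lagrangian identities}

Set
\[
        \rho=\tfrac12|X|^2,\qquad U=X^\top=\nabla\rho,\qquad V=(JX)^\top .
\]
The one-form dual to $V$ is the Liouville form
$\lambda=\langle JX,dX\rangle$. It is closed, because
$d\lambda(Y,Z)=2\langle JY,Z\rangle=0$.

\begin{lemma}\label{lem:identities}
We have $X=U-JV$ and $H=\varepsilon JV$, and
\begin{equation}\label{eq:identities}
        \diver U=n-\varepsilon|V|^2,\qquad
        \diver V=\varepsilon\langle U,V\rangle,\qquad
        |U|^2+|V|^2=2\rho .
\end{equation}
\end{lemma}

\begin{proof}
Since $J$ exchanges the tangent and normal spaces, $V=JX^\perp$. So
$X^\perp=-JV$, which gives the formulas for $X$, $H$ and $2\rho$. For a vector
field $Z$ along $X$ and an orthonormal tangent frame $\{e_j\}$,
\[
        \diver Z^\top=\sum_j\langle D_{e_j}Z,e_j\rangle+\langle Z,H\rangle .
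\]
The choice $Z=X$ gives
$\diver U=n+\varepsilon\langle X,JV\rangle=n-\varepsilon|V|^2$. The choice
$Z=JX$ gives
$\diver V=\varepsilon\langle JX,JV\rangle=\varepsilon\langle U,V\rangle$.
\end{proof}

\subsection{The contact angle}

\begin{lemma}\label{lem:boundary}
In the interior of $M$ we have $\rho<1/2$. Along $\partial M$, the field $U$ is
a positive multiple of $\nu$, and \eqref{eq:capillary} is equivalent to
\begin{equation}\label{eq:boundary}
        U=\sin\theta\,\nu,\qquad V=\cos\theta\,\nu .
\end{equation}
Thus \eqref{eq:capillary} holds exactly where $V$ is a multiple of $\nu$, and
there $\theta$ can be taken in $(0,\pi)$.
\end{lemma}

\begin{proof}
As $|V|\le1$ and $\varepsilon<n$, we have $\Delta\rho=n-\varepsilon|V|^2>0$.
Also $\rho\le1/2$, with equality on $\partial M$. The maximum principle and the
Hopf lemma give the assertions about $\rho$ and $U$. Relation
\eqref{eq:capillary} says that $\nu=(\sin\theta+i\cos\theta)X$, or
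$X=\sin\theta\,\nu-\cos\theta\,J\nu$. Since $X=U-JV$, this is
\eqref{eq:boundary}. The last assertion follows because $|U|^2+|V|^2=1$ on
$\partial M$.
\end{proof}

\subsection{Cauchy uniqueness for one function}

Consider a function $w$ on a smooth Riemannian manifold such that every point
has a neighborhood on which, for some constant $C$,
\begin{equation}\label{eq:inequality}
        |\Delta w|\le C\bigl(|w|+|\nabla w|\bigr).
\end{equation}
Aronszajn's theorem \cite{Aronszajn} states that if the manifold is connected
and without boundary, and $w$ is of class $C^2$ and vanishes on a nonempty open
set, then $w\equiv0$. We need its standard boundary version.

\begin{lemma}\label{lem:cauchy}
Let $w$ be a smooth function on a connected Riemannian manifold $W$ with
boundary, satisfying \eqref{eq:inequality} locally. If $w$ and $\nabla w$ vanish
on a nonempty open subset of $\partial W$, then $w\equiv0$.
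\end{lemma}

\begin{proof}
Take a coordinate half-ball $\{x_n\ge0\}$ whose flat face lies in that subset.
On the face, tangential differentiation of $dw=0$ gives
$\partial_i\partial_jw=0$ for $(i,j)\ne(n,n)$. By \eqref{eq:inequality},
$\Delta w=0$ there, so $\partial_n^2w=0$ as well. The extension of $w$ by zero
to the full ball is therefore $C^2$, and it satisfies \eqref{eq:inequality} for
any smooth extension of the metric. By Aronszajn's theorem, $w$ vanishes on the
half-ball. A second application, on the connected interior of $W$, gives
$w\equiv0$.
\end{proof}

\section{The comparison function and the scalar equation}\label{sec:comparison}

\subsection{The profile equation}

For $y>0$ put $f(y)=(2y)^{n/2}\ee^{-\varepsilon y}$, so that
$f'/f=n/(2y)-\varepsilon$. The equation
\begin{equation}\label{eq:ode}
        h''=(1+h'^2)\Bigl(\frac n{2h}-\varepsilon\Bigr),\qquad h>0,
\end{equation}
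has the first integral
\begin{equation}\label{eq:first-integral}
        \frac{f(h)}{\sqrt{1+h'^2}}=E,
\end{equation}
as one sees by taking the logarithmic derivative of the left side.

\begin{lemma}\label{lem:h}
Let $\vartheta\in(0,\pi)$ with $\vartheta\ne\pi/2$. There are $\ell>0$ and a
smooth even function $h:\R\to(0,\infty)$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $h$ solves \eqref{eq:ode} on an open interval $I\supset[-\ell,\ell]$, and
$h''>0$ on $[-\ell,\ell]$.
\item $h(\pm\ell)=1/2$ and $h'(\pm\ell)=\pm|\tan\vartheta|$.
\item $h<1/2$ on $(-\ell,\ell)$, and $h>1/2$ outside $[-\ell,\ell]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E=f(1/2)|\cos\vartheta|$. Since $f(0^+)=0<E<f(1/2)$, there is
$h_*\in(0,1/2)$ with $f(h_*)=E$. Solve \eqref{eq:ode} with $h(0)=h_*$ and
$h'(0)=0$. The solution is even and satisfies \eqref{eq:first-integral}. As long
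as $h\le1/2$, we have $h''\ge n-\varepsilon>0$, so $h\ge h_*$, and
\eqref{eq:first-integral} bounds $h'$. Hence the solution exists until it first
reaches $1/2$, which happens at a finite time $\ell>0$. There
\eqref{eq:first-integral} reads $1+h'^2=1/\cos^2\vartheta$, which gives (b).
Because $h'(\ell)>0$, the solution continues slightly beyond $\pm\ell$ with
values above $1/2$. Keep it on a small open interval $I\supset[-\ell,\ell]$, and
extend it smoothly and evenly to $\R$ with values above $1/2$.
\end{proof}

\subsection{The identity \texorpdfstring{$\rho=h(u)$}{rho = h(u)}}

The next proposition is the main step.

\begin{proposition}\label{prop:key}
If $\vartheta=\pi/2$, then $V\equiv0$. If $\vartheta\ne\pi/2$, and $h$ and
$\ell$ are as in Lemma~\ref{lem:h}, then there is a smooth function
$u:M\to[-\ell,\ell]$ such that
\[
        \nabla u=V,\qquad \rho=h(u).
\]
\end{proposition}

\begin{proof}
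Lift all objects to the universal cover $\widetilde M$, and fix a nonempty
connected open subset $\widetilde\Gamma\subset\partial\widetilde M$ lying over
$\Gamma$. Since $\lambda$ is closed, $V=\nabla u$ for a function $u$ on
$\widetilde M$. By \eqref{eq:boundary}, $\nabla u=\cos\vartheta\,\nu$ on
$\widetilde\Gamma$. So $u$ is constant on $\widetilde\Gamma$, and we are free to
choose this constant.

If $\vartheta=\pi/2$, choose it to be $0$. Then $u$ and $\nabla u$ vanish on
$\widetilde\Gamma$, and $\Delta u=\varepsilon\langle U,\nabla u\rangle$.
Lemma~\ref{lem:cauchy} gives $u\equiv0$, so $V\equiv0$.

If $\vartheta\ne\pi/2$, choose the constant to be the point of
$\{-\ell,\ell\}$ at which $h'=\tan\vartheta$. Define
\[
        w=\rho-h(u),\qquad\text{so that}\qquad \nabla w=U-h'V .
\]
Here and below $h$, $h'$ and $h''$ are evaluated at $u$. On $\widetilde\Gamma$
we have $w=0$ and
$\nabla w=(\sin\vartheta-\tan\vartheta\cos\vartheta)\nu=0$.

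The last identity in \eqref{eq:identities} can be written as
\begin{equation}\label{eq:eikonal}
        (1+h'^2)|V|^2
        =2\rho-\bigl(|U|^2-h'^2|V|^2\bigr)
        =2h+2w-\langle U+h'V,\nabla w\rangle .
\end{equation}
On the open set $\{u\in I\}$ we use, in turn, the first two identities in
\eqref{eq:identities}, the relation $U=h'V+\nabla w$, equation \eqref{eq:ode},
and \eqref{eq:eikonal}:
\begin{align*}
\Delta w
 &=n-\varepsilon|V|^2-\varepsilon h'\langle U,V\rangle-h''|V|^2\\
 &=n-\bigl(h''+\varepsilon(1+h'^2)\bigr)|V|^2
      -\varepsilon h'\langle V,\nabla w\rangle\\
 &=n-\frac n{2h}(1+h'^2)|V|^2-\varepsilon h'\langle V,\nabla w\rangle\\
 &=-\frac nh\,w
   +\Bigl\langle\frac n{2h}(U+h'V)-\varepsilon h'V,\ \nabla w\Bigr\rangle .
\end{align*}
The coefficients are smooth, so \eqref{eq:inequality} holds locally on
$\{u\in I\}$. On the open set $\{|u|>\ell\}$ we have $\rho\le1/2<h(u)$. Thus $w$
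has no zeros there, and \eqref{eq:inequality} holds locally by continuity. The
two sets cover $\widetilde M$, so Lemma~\ref{lem:cauchy} gives $w\equiv0$.

It follows that $h(u)=\rho\le1/2$, that is, $|u|\le\ell$ on $\widetilde M$. A
deck transformation changes $u$ by an additive constant. Iterating it and using
that $u$ is bounded, we see that this constant is zero. Hence $u$ descends
to $M$.
\end{proof}

\section{Global classification}\label{sec:global}

\subsection{The free case}

\begin{proposition}\label{prop:disk}
If $\vartheta=\pi/2$, then alternative {\rm(i)} of
Theorem~\ref{thm:classification} holds.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:key}, $V\equiv0$, so $X=U$ is tangent to $M$. The field
$-U$ points inward along $\partial M$. Its flow $\Psi_t$ therefore exists for
all $t\ge0$, and $X\circ\Psi_t=\ee^{-t}X$. Differentiating this relation shows
that the plane $P_q=dX(T_qM)$ satisfies $P_{\Psi_t(q)}=P_q$. If $o$ is a limit
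point of $\Psi_t(q)$ as $t\to\infty$, then $X(o)=0$ and $P_o=P_q$. The set
$X^{-1}(0)$ is finite, since $X$ is an immersion and $M$ is compact. So the
continuous map $q\mapsto P_q$ takes finitely many values, and hence is a
constant Lagrangian subspace $P$.

Now $X=U$ takes values in $P$. The map $X:M\to P\cap\overline{\B}^{2n}$ has full
rank and sends interior to interior and boundary to boundary. It is thus a local
diffeomorphism, and a covering because $M$ is compact. Since the disk is simply
connected and $M$ is connected, it is a diffeomorphism.
\end{proof}

\subsection{The non-free case}

\begin{proposition}\label{prop:product}
If $\vartheta\ne\pi/2$, then alternative {\rm(ii)} of
Theorem~\ref{thm:classification} holds.
\end{proposition}

\begin{proof}
Let $u$ be given by Proposition~\ref{prop:key}. Define $r>0$ and
$\Theta\in(0,\pi)$ as functions of $u$ by
\begin{equation}\label{eq:r-theta}
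        r^2=2h(u),\qquad \cot\Theta=h'(u).
\end{equation}
Then $|X|=r$ and $U=h'(u)V$, so $X=U-JV=(\cot\Theta-i)V$. Equivalently,
\begin{equation}\label{eq:V}
        V=\sin\Theta\,\ee^{i\Theta}X,\qquad |V|=r\sin\Theta>0 .
\end{equation}

\smallskip
\noindent\emph{Step 1: the diffeomorphism.}
By \eqref{eq:V}, $u$ has no critical points. By Lemmas~\ref{lem:boundary}
and~\ref{lem:h}(c), $\partial M=\{|u|=\ell\}$. The unit field $e_0=V/|V|$ thus
points inward along $N=\{u=-\ell\}$ and outward along $N'=\{u=\ell\}$. Along its
integral curves,
\begin{equation}\label{eq:speed}
        \frac{du}{ds}=r\sin\Theta,
\end{equation}
and the right side is a positive function of $u\in[-\ell,\ell]$ alone. As $M$ is
compact, the integral curve through any point runs from $N$ to $N'$. All these
curves take the same time $L$, and on all of them $u$ is the same increasing
function of $s$. The flow of $e_0$ is therefore a diffeomorphism
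$\Phi:[0,L]\times N\to M$, exactly as in the product theorem of Morse theory
\cite[Theorem~3.4]{Milnor}. The closed manifold $N$ is connected because $M$ is,
and $N$ and $N'$ are the two components of $\partial M$.

\smallskip
\noindent\emph{Step 2: the profile.}
We now regard $r$ and $\Theta$ as functions of $s$. By \eqref{eq:V},
\[
        \partial_s(X\circ\Phi)=\frac{\ee^{i\Theta(s)}}{r(s)}\,X\circ\Phi .
\]
Hence \eqref{eq:product} holds, where $\psi=X|_N$ and $\gamma$ solves
$\gamma'=\ee^{i\Theta}\gamma/r$ with $\gamma(0)=1$. Since $|\gamma|=|X|=r$, we
can write $\gamma=r\ee^{i\phi}$, and then $\gamma'=\ee^{i(\phi+\Theta)}$.
Differentiate \eqref{eq:r-theta} in $s$, using \eqref{eq:speed}, \eqref{eq:ode}
and $1+h'^2=1/\sin^2\Theta$:
\[
        rr'=\cot\Theta\cdot r\sin\Theta,\qquad
        -\frac{\Theta'}{\sin^2\Theta}
        =\frac1{\sin^2\Theta}\Bigl(\frac n{r^2}-\varepsilon\Bigr)\,r\sin\Theta .
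\]
These are the first two equations of \eqref{eq:system}. The third is
\eqref{eq:first-integral}, with $E=f(1/2)|\cos\vartheta|>0$. As $s$ goes from
$0$ to $L$, $u$ increases strictly from $-\ell$ to $\ell$. On $[-\ell,\ell]$ the
function $h$ is positive, even and strictly convex, with $h(\pm\ell)=1/2$. This
gives all the assertions about $r$, the minimum being attained only where $u=0$.

\smallskip
\noindent\emph{Step 3: the contact angles.}
Along $N$ and $N'$, the field $V=\nabla u$ is a nonzero multiple of $\nu$. By
Lemma~\ref{lem:boundary}, both components are Legendrian, and $U=h'(u)V$ gives
$\tan\theta=h'(u)$. The contact angles $\theta_0$ of $N$ and $\theta_1$ of $N'$
are therefore constant, with
\[
        \tan\theta_0=h'(-\ell)=-h'(\ell)=-\tan\theta_1\ne0 .
\]
Both lie in $(0,\pi)$, so $\theta_0+\theta_1=\pi$.

\smallskip
\noindent\emph{Step 4: minimality of the link.}
The immersion $\psi$ is spherical and Legendrian, so $d\psi(TN)$ is orthogonal
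to $\C\psi$. By \eqref{eq:product}, the induced metric is $ds^2+r^2g_\psi$,
where $g_\psi$ is the metric induced on $N$ by $\psi$. Hence
\[
        H=\Delta X
        =\Bigl(\gamma''+(n-1)\frac{r'}r\gamma'\Bigr)\psi
         +\frac{\gamma}{r^2}\,\Delta_N\psi .
\]
By \eqref{eq:V}, $H=\varepsilon JV$ lies in $\C\psi$, and therefore so does
$\Delta_N\psi$. Taking the divergence of $\langle d\psi,J\psi\rangle=0$ gives
$\langle\Delta_N\psi,J\psi\rangle=0$. Thus $\Delta_N\psi$ is a real multiple of
$\psi$. Its component tangent to $\Sph^{2n-1}$, which is the mean curvature
vector of $\psi$ in the sphere, is zero.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:components}
and~\ref{thm:classification}]
By Propositions~\ref{prop:disk} and~\ref{prop:product}, one of (i) and (ii)
holds. In case (i), $\partial M\cong\Sph^{n-1}$ is connected, as $n\ge2$. In
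case (ii), $\partial M$ has two components. So the two cases exclude each other,
and both theorems follow.
\end{proof}

\section{Surfaces and the contact angle}\label{sec:consequences}

Corollary~1.3 and the angle formula of \cite{GLMY} now follow in the same way as
in that paper.

\begin{corollary}
Suppose that $n=2$ and that {\rm(ii)} holds. Up to a unitary map and a
reparametrization, $X(s,t)=\gamma(s)(\cos mt,\sin mt)$ on
$[0,L]\times\R/2\pi\mathbb Z$, for some integer $m\ge1$. Thus $X$ is an $m$-fold
cover of a rotational Anciaux annulus, which for $\varepsilon=0$ is a piece of a
Lagrangian catenoid.
\end{corollary}

\begin{proof}
The link is a closed geodesic of $\Sph^3$, so $\psi(t)=a\cos mt+b\sin mt$ with
$a,b$ orthonormal. The Legendrian condition gives $\langle Ja,b\rangle=0$, so
$(a,b)$ is a unitary basis of $\C^2$. If $\varepsilon=0$, then
$\phi'=\sin\Theta/r$ and \eqref{eq:system} show that $\Theta+2\phi$ is constant.
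After a rotation of $\gamma$ this constant is zero. Then
$\operatorname{Im}\gamma^2=-r^2\sin\Theta=-E$, which is the hyperbola that
generates the Lagrangian catenoid \cite{CastroUrbano,HarveyLawson}.
\end{proof}

\begin{corollary}
In case {\rm(ii)},
$|\cos\theta_0|=|\cos\theta_1|=r_*^n\,\ee^{\varepsilon(1-r_*^2)/2}$.
\end{corollary}

\begin{proof}
By Step~3 above, $\{\theta_0,\theta_1\}=\{\vartheta,\pi-\vartheta\}$. In the
proof of Lemma~\ref{lem:h} we chose $h_*=r_*^2/2$ so that
$|\cos\vartheta|=f(h_*)/f(1/2)$.
\end{proof}

\end{document}
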